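\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}
\newtheorem*{MT}{The Maynard--Tao theorem}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DHL}{\mathrm{DHL}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Small gaps between totients without computation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\cD$ consist of the positive integers that can be written as
$\phi(a)-\phi(b)$ in infinitely many ways. Ford and Konyagin proved that
$\min\cD\le154$ from the computer-assisted theorem $\DHL[50,2]$. We give a
proof with no numerical ingredient, using only the qualitative Maynard--Tao
theorem. It shows that every positive multiple of $8$ lies in $\cD$. We also
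shorten the deduction of the bound $154$ from $\DHL[50,2]$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\cV$ for the set of values of Euler's function $\phi$, and $\cD$ for the
set of $d\in\NN$ such that infinitely many pairs of elements of $\cV$ differ by
$d$. One expects $\cD$ to contain every positive even number. Since
$\phi(p)=p-1$, the Polymath theorem on prime gaps \cite{polymath} gives
$\min\cD\le246$. Our aim is to simplify the proof of the following sharper
bound.

\begin{thm}[Ford and Konyagin \cite{FK}]\label{main}
The set $\cD$ has an element not exceeding $154$.
\end{thm}

The proof in \cite{FK}, the only one we know of, depends on computation at two
levels. Its input is the statement $\DHL[50,2]$ recalled below, which requires
an enlarged version of Maynard's sieve and a large computer calculation for a
variational problem in $50$ variables. That input is applied to a specially
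chosen list of $50$ linear forms, which is tested modulo $41$, $43$ and $47$,
and whose pairs are then examined in six cases. Later progress on prime gaps,
such as \cite{Stadlmann}, also rests on numerical optimization. (There is a
subsequent note on $\cD$ by Chu \cite{Chu}, whose text we have not seen.)

We remove both levels of computation. The resulting argument proves more.

\begin{thm}\label{eight}
Every positive multiple of $8$ belongs to $\cD$.
\end{thm}

In \cite{FK} the assertion $8\in\cD$ is conditional on $\DHL[6,2]$.
Theorem~\ref{eight} also contains \cite[Theorem 2]{FK}, which treats the
multiples of one very large integer. It raises the bound for the lower density
of $\cD$ from $1/354$ to $1/8$; improving that bound is posed as a problem in
\cite{FK}.

\medskip

By a \emph{form} we mean a polynomial $an+b$ with $a\in\NN$ and $b\in\ZZ$. An
integer \emph{divides} the form if it divides $a$ and $b$, and the form is
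\emph{primitive} if $(a,b)=1$. A set of forms is \emph{admissible} if no prime
divides their product at every integer $n$. A primitive form has at most one
root modulo a prime, so for $k$ primitive forms only the primes $p\le k$ need
attention. The one result quoted in the proof of Theorem~\ref{eight} is the
following.

\begin{MT}
For each $m\in\NN$ there is an integer $k_m\ge m$ such that every admissible
set of $k_m$ distinct forms contains $m$ forms that are simultaneously prime
for infinitely many $n\in\NN$.
\end{MT}

See \cite{Maynard} and, for arbitrary leading coefficients,
\cite[Theorem 3.1]{Maynard-dense}; the statement is also recorded in
\cite[\S1]{BFT}. Its proof needs no machine calculation. We use it for large
$m$ as well as for $m=2$, but the sizes of the $k_m$ are irrelevant. By
contrast, $\DHL[k,2]$ is the numerical assertion that one may take $k_2=k$.

Our starting point is the idea behind \cite[Theorem 4]{FK}: find many forms,
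any two of which yield the same totient difference when both are prime. This
requires certain multipliers, two for each pair, to be totients, and
\cite[\S3]{FK} obtains them from the prime $k$-tuples conjecture. The new
observation is that the Maynard--Tao theorem itself can supply the multipliers.
It produces only a few of the primes one asks for, but we may begin with far
too many forms and discard those for which it fails.

Several other devices are borrowed. Systems of forms with prescribed pairwise
relations, and the insertion of fixed factors by passing to a progression, go
back to Heath-Brown \cite{HB}; see also \cite{GGPY}. Our forms $w_ix+d$ resemble
those in the proof of \cite[Theorem 5]{FK}. Ford \cite{Ford} applies the
Maynard--Tao theorem to forms with a common constant term, as we do in
Lemma~\ref{primes}. The discarding procedure is the usual greedy proof of
Ramsey's theorem.

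The deduction in Section~\ref{sec:eight} takes more lines than the one in
\cite{FK}; the saving is that $\DHL[50,2]$ and all numerical checks disappear.
For a reader content to quote $\DHL[50,2]$, Section~\ref{sec:fifty} gives a
shorter deduction of Theorem~\ref{main}, with no residue tests and no cases.

\section{Multiples of 8: proof of Theorems \ref{main} and \ref{eight}}
\label{sec:eight}

Given $N\ge2$, put $w_0=N+1$ and
\[
w_j=w_{j-1}!\,\phi(w_{j-1}!)\quad(1\le j\le N),\qquad
t_{ij}=\frac{w_j}{w_i}-1\quad(1\le i<j\le N).
\]
The primes dividing $w_j$ are exactly those up to $w_{j-1}$.

\begin{lem}\label{tower}
\textup{(a)} The number $t_{ij}$ is a positive integer congruent to $-1$ modulo
every prime $p\le w_{j-1}$. In particular, its prime factors lie strictly
between $w_{j-1}$ and $w_j$.

\textup{(b)} If $u,v\le w_{j-1}$ are positive integers, then $w_ju/v=\phi(c)$
for some $c\in\NN$ with no prime factor exceeding $w_{j-1}$.
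\end{lem}

\begin{proof}
Let $F=w_{j-1}!$. As $w_i$ is composite and at most $w_{j-1}$, every prime
$p\le w_{j-1}$ divides the integer $F/w_i$. This gives (a). Every prime factor
of the integer $Fu/v$ divides $F$, so $\phi(F\cdot Fu/v)=\phi(F)Fu/v=w_ju/v$.
This gives (b).
\end{proof}

\begin{lem}\label{primes}
Let $k=k_m$, and let $t_1,\dots,t_k$ be distinct positive integers, each
congruent to $-1$ modulo every prime $p\le k+2$. Let $T$ be their least common
multiple, and let $b\in\ZZ$ satisfy $Tb\not\equiv1\pmod3$. For every $z\in\NN$
there is an integer $r>z$ such that no prime $p\le z$ divides $r(r+2b)$, and at
least $m$ of the numbers $2Tr/t_j+1$ are prime.
\end{lem}

\begin{proof}
The primitive forms $r$, $r+2b$ and $2(T/t_j)r+1$ $(1\le j\le k)$, in the
variable $r$, make up an admissible set. Indeed, for $5\le p\le k+2$ the last
$k$ of them coincide modulo $p$, so there are at most three roots in all. At
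$r=T$ all the values are odd, and modulo $3$ they are $T$, $T(1-Tb)$ and $-1$,
none of which vanishes.

We may assume $z\ge k$. By the Chinese remainder theorem, all these forms are
coprime to $z!$ at some $r_0$. Put $r=z!\,n+r_0$. The last $k$ forms become
distinct primitive forms in $n$ with no root modulo any $p\le z$, and the
Maynard--Tao theorem applies to them.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{eight}]
Let $d\ne0$ be an integer. We show that $8|d|\in\cD$; the case $d=1$ gives
Theorem~\ref{main}. Changing the sign of $d$ if necessary, assume that
$d\not\equiv-1\pmod3$. Define
\[
K(1)=1,\quad K(s+1)=1+k_{K(s)},\qquad M=K(k_2+1),\quad N=K(2M).
\]

\emph{Step 1: the forms.} Let $A_i=w_ix+d$ for $1\le i\le N$, so that
\begin{equation}\label{relation}
\frac{w_j}{w_i}A_i-A_j=d\,t_{ij}\qquad(i<j).
\end{equation}
By Lemma~\ref{tower}(a), the numbers $Q_j=\prod_{i<j}t_{ij}$ are pairwise
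coprime and $(Q_j,w_j)=1$. Hence there is a progression
$x=x_0+n\prod_jQ_j$ on which $Q_j\mid A_j$ for all $j$. Regard the $A_i$ as
forms in $n$. Since $A_j-A_i=w_it_{ij}x$, the number $t_{ij}$ divides both
$A_i$ and $A_j$.

We shall now split two constant factors off some of the $A_i$, using
Lemma~\ref{primes}. (Its congruence hypothesis on the $t$'s holds by
Lemma~\ref{tower}(a), as we always have $k<N$.) Given a form $T(an+b)$ and an
integer $r$ coprime to $a$, we can make the form divisible by $Tr$ by replacing
$n$ with a suitable $rn+n_0$ in all our forms. Call this \emph{restricting}
$n$; it preserves all identities and divisibilities. Each time
Lemma~\ref{primes} is used, we take $z$ larger than the relevant $2a$, than
$w_N$, and than all primes produced earlier. Thus $(r,2a)=1$, and primes
produced at different times are distinct and exceed $w_N$.

\smallskip
\emph{Step 2: going up.} Begin with the list of indices $1,\dots,N$. When the
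list has $K(s+1)$ entries, select its smallest entry $i$. Apply
Lemma~\ref{primes}, with $m=K(s)$ and $b=0$, to the numbers $t_{ij}$, where $j$
runs over the other entries. Put $\sigma_i=Tr$ and restrict $n$ so that
$\sigma_i\mid A_i$. The new list consists of $K(s)$ of these $j$ for which
$2\sigma_i/t_{ij}+1$ is prime. Repeat until one entry is left.

Together with the selected indices, this entry makes a set of $2M$ indices
$i_1<i_1'<\dots<i_M<i_M'$ such that
\begin{equation}\label{up}
2\sigma_i/t_{ij}+1\ \text{ is prime whenever $i<j$ both lie in this set.}
\end{equation}
Let $I=\{i_1,\dots,i_M\}$. For $i\in I$, with successor $i'$ in the set, put
\[
C_i=t_{ii'}A_i/\sigma_i .
\]
No prime up to $w_i$ divides $\sigma_i$, so $t_{hi}\mid C_i$ for all $h<i$.
The integer $\sigma_i/t_{ii'}$ is not divisible by $3$, and by \eqref{up} it is
not $1$ modulo $3$. It is therefore $-1$ modulo $3$, and for every $n$
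\begin{equation}\label{three}
C_i\equiv-A_i\equiv-d\not\equiv1\pmod3 .
\end{equation}

\smallskip
\emph{Step 3: going down.} Run the same procedure on the list $I$, now
selecting the largest entry $i$ each time and using the numbers $t_{hi}$, where
$h$ runs over the other entries. Write $C_i=T(an+b)$ and apply
Lemma~\ref{primes} with this $b$, as \eqref{three} permits. Put $\rho_i=Tr$,
restrict $n$ so that $\rho_i\mid C_i$, and define the form
\[
L_i=\frac{2C_i}{\rho_i}+1=\frac{2A_i}{D_i}+1,
\qquad\text{where}\quad D_i=\frac{\rho_i\sigma_i}{t_{ii'}} .
\]
The integer $D_i$ has no prime factor up to $w_0$. We end with a set $J$ of
$k_2$ selected indices and a last entry $h<\min J$, such that
\begin{equation}\label{down}
2\rho_j/t_{ij}+1\ \text{ is prime whenever $j\in J$, $i\in J\cup\{h\}$ and $i<j$.}
\end{equation}

The forms $L_j$ $(j\in J)$ are primitive if each $z$ is large enough. To see
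this, note that when $L_i$ is created its leading coefficient is $2a$, and $r$
times its constant term is $2an_0+2b+r$, which is coprime to $2a$ because
$r+2b$ is. The same restriction can spoil the primitivity of an earlier $L_j$,
$j>i$, only at a prime $p\mid r$. Such a $p$ would divide both $A_i$ and
$D_jL_j=2A_j+D_j$, and hence, by \eqref{relation}, the odd number
$D_j-2d\,t_{ij}$. This is excluded by taking $z>|D_j-2d\,t_{ij}|$ for all the
earlier $j$.

\smallskip
\emph{Step 4: the two totients.} A prime $p\le k_2$ divides $w_j$ but not
$D_j$, so it divides the leading coefficient of the primitive form $L_j$.
Hence the forms $L_j$ $(j\in J)$ make up an admissible set. They are distinct,
since no two $A_j$ are proportional. So there are $i<j$ in $J$ such that $L_i$
and $L_j$ are both prime for infinitely many $n$. For large such $n$, consider
\begin{align*}
\frac{8A_j}{t_{ij}}
 &=\frac{2\rho_j}{t_{ij}}\cdot\frac{2\sigma_j}{t_{jj'}}\cdot(L_j-1),\\
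\frac{w_j}{w_i}\cdot\frac{8A_i}{t_{ij}}
 &=\frac{2\rho_i}{t_{hi}}\cdot\frac{2\sigma_i}{t_{ij}}\cdot(L_i-1)
   \cdot\frac{w_j\,t_{hi}}{w_i\,t_{ii'}} .
\end{align*}
By \eqref{up} and \eqref{down}, the first three factors on each right side have
the shape $p-1$, for three distinct primes $p>w_N$. Since $i<i'<j$, both
$t_{hi}$ and $w_it_{ii'}=w_{i'}-w_i$ are less than $w_{j-1}$. By
Lemma~\ref{tower}(b), the remaining factor is $\phi(c)$ with $c$ coprime to
those primes. Thus both numbers are totients, and by \eqref{relation} the
second minus the first is $8d$. They tend to infinity with $n$, so
$8|d|\in\cD$.
\end{proof}

\section{A short deduction from $\DHL[50,2]$}\label{sec:fifty}

Here we assume the same input as Ford and Konyagin: one may take $k_2=50$
(see \cite{polymath,Maynard-dense} and \cite[\S1]{FK}). We keep their method,
but allow any totient as a multiplier, where they use $1$, $2$ and $4$. General
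multipliers of this kind appear, under Dickson's conjecture, in work of
Deshouillers, Eyyunni and Gun \cite{DEG}. The extra freedom makes admissibility
automatic.

\begin{proof}[Second proof of Theorem \ref{main}]
The table lists $28+17+5=50$ distinct integers $h\in[54,208]$. Each is written
as $h=m(q+1)$, where $m$ is a totient dividing $50!$, and $q$ is either $1$ or
a prime greater than $50$.
\[
\begin{array}{c|l}
q=1&56,60,64,72,80,84,88,92,96,104,108,112,116,120,128,\\
   &132,140,144,156,160,164,168,176,184,192,200,204,208\\ \hline
m=1&54,62,68,74,90,98,102,110,114,\\
   &138,150,152,158,174,182,194,198\\ \hline
m=2&124,136,148,180,196
\end{array}
\]
(When $q=1$, either $m+1$ is prime or $m=\phi(c)$ with $c$ one of $51$, $65$,
$69$, $81$, $85$, $87$, $123$, $129$, $141$, $159$.) The $50$ forms
$L_h=(50!/m)n-q$ are distinct and primitive, and $n=0$ shows that they are
admissible. If $m=\phi(c)$ and $L_h$ is a prime exceeding $c$, then
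\[
\phi(cL_h)=m(L_h-1)=50!\,n-h .
\]
Two forms $L_h$ and $L_{h'}$ are simultaneously prime infinitely often, so
$\cD$ contains $|h-h'|\le208-54=154$.
\end{proof}

\textbf{Remarks.} The constant $154$ reflects the value $k_2=50$. The constant
$8$ in Section~\ref{sec:eight} arises as one factor $2$ for each of three
shifted primes, and would be the same for any finite values of the $k_m$. The
argument does not decide whether $2$, $4$ or $6$ belongs to $\cD$.

\end{document}
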